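\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Greg}{G_{\mathrm{reg}}}
\DeclareMathOperator{\acl}{acl}

\title{Random regular graphs of degree at least six have no flexible injective realisation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $k\geq 6$, with high probability every injective realisation of the random $k$-regular graph in $\R^2$ is rigid. The points may be chosen after seeing the graph, and no general position is assumed. The statement fails for $k=3$, so only the degrees $4$ and $5$ remain. The main tool is a version of Maxwell's count for non-generic motions, obtained from entropy and polynomial partitioning.
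\end{abstract}

\section{Introduction}

Which graphs can be built in the plane from rigid bars, with no two joints in the same place, so that the result still moves? A \emph{realisation} of $G$ is a map $V(G)\to\R^2$. It is \emph{flexible} if some continuous deformation preserves the edge lengths and changes another distance, and \emph{rigid} otherwise. A graph is \emph{movable} if it has a flexible injective realisation. Maxwell's count shows that an $n$-vertex graph with fewer than $2n-3$ edges is movable. Far denser graphs can also move: Dixon \cite{Dixon} showed that a bipartite graph does so when its parts lie on two perpendicular lines.

For generic realisations of random graphs much is known. Jackson, Servatius and Servatius \cite{JSS} proved generic rigidity of the random $k$-regular graph for $k\geq4$. Lew, Nevo, Peled and Raz \cite{LNPR} found the hitting time for the random graph process in every dimension, and recent work treats sparse random graphs \cite{Peled} and expanders \cite{KLM}. These results leave open what happens in special position.

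If non-adjacent vertices may coincide, flexibility is governed by the NAC-colourings of Grasegger, Legersk\'y and Schicho \cite{GLS1}. Clinch, Haslegrave, Huynh and Nixon \cite{CHHN} showed that the random graph process loses these colourings when every vertex enters a triangle, and that random regular graphs have exponentially many. They asked for the threshold in the injective case, where only partial criteria are available \cite{GLS2}. On the line, Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} proved that random regular graphs of sufficiently large degree are globally rigid in all injective realisations. Not being movable is a stronger property: if $f,g$ are non-congruent injective maps to $\R$ with the same edge lengths, then $(f+g)+e^{i\theta}(f-g)$ is a flex in the plane.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $k\geq6$, asymptotically almost surely every injective realisation of the random $k$-regular graph in $\R^2$ is rigid.
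\end{theorem}

As far as we know, this had not been proved for any fixed $k$. Large cubic graphs are movable by Maxwell's count. We do not settle $k=4$ or $k=5$.

The random graph process is much easier, because it has $\gg n$ edges by the time the obvious obstruction disappears. We include the short answer to the question as posed in \cite{CHHN}.

\begin{proposition}\label{prop:process}
Asymptotically almost surely, the random graph process stops being movable exactly when its minimum degree reaches $2$.
\end{proposition}

To prove Theorem \ref{thm:main} we suppose that a motion exists and pass to a limit. There the trajectory of a vertex has some number $r$ of parameters, and an edge imposes some number $c$ of conditions. Section \ref{sec:dim} shows that on average the conditions cannot outnumber the parameters. Section \ref{sec:local} shows that in degree six they must, unless the motion contains a large rigid body or a large Dixon mechanism. Those are handled by the estimates of Section \ref{sec:random}.

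\section{Preliminaries}

We write $\Greg(n,k)$ for the uniformly random $k$-regular graph, with $kn$ even. For $k\geq7$ it is contiguous to the edge-disjoint union of $\Greg(n,6)$ and $\Greg(n,k-6)$ \cite[Section 4.3]{Wormald}. A spanning subgraph of a movable graph is movable, so it suffices to treat $k=6$.

Let $F$ be the field of germs at $0^+$ of real semialgebraic functions of time. It is real closed, and carries the derivation $f\mapsto f'$. In any differential field, an element is \emph{constant} if its derivative is zero. For vectors we write $|x|^2=x\cdot x$ and $(x_1,x_2)^\perp=(-x_2,x_1)$. Points $u,v$ are \emph{linked} if $|u-v|^2$ is constant. A \emph{motion} of $G$ is an injective map $p\colon V(G)\to F^2$ under which adjacent vertices are linked and some two vertices are not. By the curve selection lemma, every movable graph has a motion.

Take coordinates in a moving orthonormal frame, that is, one defined over $F$. The \emph{body} of the frame is the set of vertices with constant coordinates. Any two linked vertices lie in a body. Given also a non-constant $\tau\in F$, the \emph{cross} consists of two \emph{axes}: the vertices $(\xi,0)$ with $\xi^2+\tau$ constant, and the vertices $(0,\eta)$ with $\eta^2-\tau$ constant. Two vertices of a cross are linked precisely when they lie on different axes. Thus a cross induces a bipartite graph.

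\begin{lemma}\label{lem:closure}
A vertex linked to two vertices of a body belongs to that body. A vertex linked to three vertices of a cross belongs to that cross.
\end{lemma}

\begin{proof}
Two circles with distinct constant centres and non-zero constant radii meet in finitely many points, all constant. This proves the first statement, and the argument works in any differential field of characteristic zero.

For the second, we may assume $(X,Y)$ is linked to $(0,\eta_1)$ and $(0,\eta_2)$, where $\eta_i^2=b_i+\tau$. With $Q=X^2+Y^2+\tau$, each $2Y\eta_i-Q$ is constant. Hence $Y=\kappa/(\eta_1-\eta_2)$ with $\kappa$ constant. If $\kappa=0$ then $Y=0$ and $Q$ is constant, as required. Suppose $\kappa\neq0$.

If the third vertex is $(0,\eta_3)$, then $(\eta_1-\eta_2)/(\eta_1-\eta_3)$ is constant. This is impossible, since at most two of the $b_i$ agree and the functions $\sqrt{b+\tau}$ for distinct $b$ are linearly independent. So the third vertex is $(\xi,0)$, with $\xi^2=b_0-\tau$ and $b_0+b_i>0$ for $i=1,2$. For a constant $\alpha$ we then have, in the function field $\R(\tau,\eta_1,\eta_2)$,
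\[Q-\tau-Y^2=X^2=\frac{(Q-2\tau+\alpha)^2}{4(b_0-\tau)}.\]
If $\eta_2=-\eta_1$, then $Q$ is constant and only the left side has a pole at $\tau=-b_1$. Otherwise $b_1\neq b_2$ and the left side is finite at the four places over $\tau=b_0$. So $Q$ takes the same value at all four. This is false, because $Q$ differs by a constant from $2\kappa\eta_1/(\eta_1-\eta_2)$.
\end{proof}

\begin{lemma}\label{lem:dixon}
Let $A,B$ be sets of at least six vertices, with each vertex of $A$ linked to each vertex of $B$. Then $A\cup B$ lies in a body, or $A$ and $B$ lie on the two axes of a cross.
\end{lemma}

\begin{proof}
If $|A\cap B|\geq2$, apply Lemma \ref{lem:closure}. Otherwise delete any common vertex, which the same lemma restores at the end. Maehara and Tokushige \cite{MT} proved that a flexible injective realisation of $K_{s,t}$ with $s\geq3$, $t\geq5$ has its parts on two perpendicular lines; see also \cite{KO}. If $A\cup B$ is not in a body, this applies at all small positive times. Use these lines as a frame, and let $\tau=\eta^2$ for one vertex $(0,\eta)$ of $B$.
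\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}]
A graph with a vertex of degree at most $1$ is movable. For the converse, given two realisations, consider the set of pairs whose distance differs in them. By the zero-pattern bound \cite{RBG}, these sets have at most $\binom{2M+4n}{4n}$ traces on any $M$ pairs, so they have VC-dimension $O(n)$. By the $\varepsilon$-net theorem \cite{HW}, asymptotically almost surely the first $O(n)$ edges meet every such set of density at least $10^{-3}$.

So in any motion of the graph at the hitting time, all but a proportion $10^{-3}$ of the pairs are linked. Then some two linked vertices are each linked to $0.9n$ vertices, and by Lemma \ref{lem:closure} a body contains $0.8n$ vertices. By \cite[Proposition 2.3]{LNPR}, every non-empty set of at most $n/2$ vertices contains a vertex with two neighbours outside it. As in \cite{LNPR,MNPS}, it follows that the body contains every vertex, a contradiction.
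\end{proof}

\section{Properties of the random 6-regular graph}\label{sec:random}

For a vertex $a$ of a set $R$, let $j(a)$ be the number of its neighbours outside $R$. Put
\[\psi(0)=0,\qquad\psi(1)=-\tfrac32,\qquad\psi(j)=j-2\quad(j\geq2).\]
We write $H$ for Shannon entropy.

\begin{lemma}\label{lem:random}
There is $\varepsilon_0>0$ such that for all $q$ and $\varepsilon>0$ there is $\eta>0$ for which $\Greg(n,6)$ asymptotically almost surely has the following properties.
\begin{enumerate}[label=P\arabic*]
\item\label{P1} Every $f\colon V\to[q]$ has $3H(f(a),f(b))\geq5H(f(a))-\varepsilon$, where $ab$ is a uniformly random oriented edge.
\item\label{P2} Every set $X$ of at most $\varepsilon_0n$ vertices spans at most $1.1|X|$ edges.
\item\label{P3} If $\varepsilon n\leq|R|<n$ and each vertex outside $R$ has at most one neighbour in $R$, then $\sum_{a\in R}\psi(j(a))\geq\eta n$.
\item\label{P4} If $|R|\geq\varepsilon n$, $R$ induces a bipartite graph, and each vertex outside $R$ has at most two neighbours in $R$, then $\sum_{a\in R}(j(a)-2)\geq\eta n$.
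\end{enumerate}
\end{lemma}

\begin{proof}
We take first moments in the configuration model. Property \ref{P2} is standard. Property \ref{P1} is the edge--vertex entropy inequality (see Backhausz and Szegedy \cite{BS}): the expected number of maps with given edge statistics is $n^{O(1)}e^{n(3H(f(a),f(b))-5H(f(a)))}$.

Let $L(y)=-y\log y$. Suppose $|R|=\rho n$, put $\sigma=1-\rho$, and suppose $xn$ edges leave $R$. Multiply the number of choices of $R$ and its outgoing half-edges by the probability that these are paired with a prescribed set of $xn$ outside half-edges. The result is $n^{O(1)}e^{nB}$, where
\[B=-5L(\rho)+L(\sigma)+3L(\rho-\tfrac x6)-3L(\sigma-\tfrac x6),\qquad\frac{\partial B}{\partial x}=\frac12\log\frac{\rho-x/6}{\sigma-x/6}.\]
For any $y>0$ there are at most $Z(y)^{\sigma n}y^{-xn}$ choices of the prescribed set, with $Z=1+6y$ for \ref{P3} and $Z=1+6y+15y^2$ for \ref{P4}. In \ref{P3} the complement of $R$ has minimum degree at least $5$, so $\sigma>\varepsilon_0$. By compactness it suffices to show that the total exponent is negative whenever the sum in question is at most zero.

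With $t=\sqrt{\rho/\sigma}$ we have $B(\rho,0)=-\sigma M(t)$, where
\[M(t)=2\log(1+t^2)+2t^2\log(1+t^{-2}),\qquad M'(t)=4t\log(1+t^{-2})\geq\frac{4t}{1+t^2}.\]

\emph{Proof of \ref{P3}.} Here $x\leq\sigma$. Take $y=t$ if $\frac14\leq\rho\leq\frac12$, and $y=1.1t$ if $\rho>\frac12$. Then $\partial B/\partial x\leq\log y$, so the exponent is at most $\sigma(\log(1+6y)-M(t))$. The bracket decreases on each range, as $M'\geq1/t$. It is negative at the left ends, since $\log(1+2\sqrt3)<1.497<1.499<M(1/\sqrt3)$ and $\log7.6<M(1)$.

Now let $\rho\leq\frac14$. Let $\pi$ be the distribution of $j$ on $R$, with mean $\bar j=x/\rho$. Optimising $y$, the exponent for given $\pi$ is $\Phi(x)-\rho\Delta$, where
\[\Phi(x)=B+L(x)+L(\sigma-x)-L(\sigma)+x\log6\]
and $\Delta$ is the relative entropy of $\pi$ with respect to $\operatorname{Bin}(6,\bar j/6)$. The function $\Phi$ is concave. Its tangent at $x=2\rho$ gives $\Phi(x)\leq\rho\,(g+s(\bar j-2))$, where
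\[e^{2s}=\frac{6(1-3\rho)^2}{\rho(1-4\rho/3)}>1,\qquad g=\log\frac{81\rho}4+\frac{L(1-3\rho)-3L(1-4\rho/3)}\rho.\]
The last fraction is a power series in $\rho$ with constant term $-1$ and negative coefficients. Hence $g$ is concave and $e^g\leq7.45\rho$.

Suppose $\mathbb E_\pi\psi\leq0$ and $\bar j\geq2$. Since $\psi(j)\geq(11j-26)/10$, we have $\bar j\leq26/11$. So the binomial probabilities of $0$ and $1$ satisfy $P_1\leq64/243$ and $P_0\geq P_1/4$. The function $\chi(j)=\psi(j)-j+2$ equals $2$ at $0$, equals $-\frac12$ at $1$, and vanishes elsewhere. The variational formula for relative entropy gives
\[\Delta\geq-s\,\mathbb E_\pi\chi-\log\mathbb E_{\operatorname{Bin}}e^{-s\chi}\geq s(\bar j-2)-J,\qquad J=\log\Bigl(1+\tfrac{64}{243}\bigl(e^{s/2}-\tfrac54+\tfrac14e^{-2s}\bigr)\Bigr)\geq0.\]
Thus the exponent is at most $\rho(g+J)$, and this bound is clear when $\bar j<2$.

For $\rho\leq0.08$ we have $e^{g+J}\leq7.45\rho\,(0.74+0.27(6/\rho)^{1/4})<1$. In general $J$ decreases with $\rho$, and $0<g'(0.2)<0.36$. Evaluating at endpoints gives the following upper bounds, which prove \ref{P3}.
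\[\begin{array}{c|cccc}
\rho&[0.08,0.12]&[0.12,0.16]&[0.16,0.2]&[0.2,0.25]\\\hline
g&-0.393&-0.238&-0.180&-0.162\\
J&0.313&0.231&0.162&0.098
\end{array}\]

\emph{Proof of \ref{P4}.} Here $x\leq2\min(\rho,\sigma)$. There are $2^{\rho n}$ bipartitions of $R$, each valid with probability at most $n^{O(1)}2^{-(3\rho-x/2)n}$. So the exponent is at most
\[B-(2\rho-x/2)\log2+\sigma\log Z(y)-x\log y.\]
For $\rho=1$ this is $-2\log2$. For $\frac12\leq\rho<1$ take $y=\sqrt3\,t$. The expression then decreases with $x$, so it is at most $\sigma(\log Z(\sqrt3\,t)-M(t)-2t^2\log2)$. The bracket is negative at $t=1$ and decreases for $t\geq1$.

For $\rho\leq\frac12$ and $y^2\leq4\rho/(3-4\rho)$, the expression increases with $x$. Its value at $x=2\rho$ is
\[\Psi=3\rho\log\rho+\rho\log\tfrac98+L(\sigma)-3L(1-\tfrac{4\rho}3)+\sigma\log Z(y)-2\rho\log y.\]
For $\rho\leq0.2$ take $y=\rho/2$. Since $\log Z(y)\leq3\rho$, $L(\sigma)\leq\rho$ and $3L(1-4\rho/3)\geq4\rho-3\rho^2$, we get $\Psi\leq\rho\log(4.5\rho)<0$. For fixed $y$ the function $\Psi$ is convex in $\rho$, so the following upper bounds at endpoints finish the proof.
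\[\begin{array}{c|cccc}
\rho&[0.2,0.3]&[0.3,0.36]&[0.36,0.4]&[0.4,0.5]\\\hline
y&1/7&1/4&2/5&2/3\\
\text{left end}&-0.050&-0.021&-0.010&-0.014\\
\text{right end}&-0.010&-0.007&-0.025&-0.099
\end{array}\]
\end{proof}

\section{A dimension inequality for motions}\label{sec:dim}

From now on suppose Theorem \ref{thm:main} fails for $k=6$. By a diagonal argument there is a sequence of $6$-regular graphs with motions, satisfying each instance of Lemma \ref{lem:random} eventually. Take their ultraproduct. We obtain a graph on a set $V$ with Loeb probability measure $\mu$, a real closed differential field $K$ (the ultrapower of $F$), and an internal motion $p\colon V\to K^2$.

Lemmas \ref{lem:closure} and \ref{lem:dixon} transfer to this setting. Property \ref{P1} holds with $\varepsilon=0$. Properties \ref{P3} and \ref{P4} say that the corresponding integrals over internal sets $R$ of positive measure are strictly positive.

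We first split $V$ into algebraically uniform pieces; this is the decomposition of a measure into types \cite{Keisler}. Given an internal map $V\to K^d$, call an internal set $W$ of positive measure \emph{homogeneous} if each differential polynomial over $K$ vanishes on almost all or almost none of $W$. The polynomials vanishing almost everywhere on $W$ form a radical differential ideal $I(W)$. Such ideals satisfy the ascending chain condition, by the Ritt--Raudenbush theorem \cite{Kolchin}. Among the positive-measure internal subsets of a given set, one with $I(W)$ maximal is homogeneous. So, up to a null set, $V$ is a countable disjoint union of homogeneous sets.

Fix a highly saturated differentially closed field $\Omega$ containing $\bar K=K(i)$, with field of constants $\C$. For homogeneous $W$ the ideal $I(W)$ is prime with formally real quotient, so it stays prime over $\bar K$. A generic zero in $\Omega$ is a \emph{generic point} of $W$. We write $\acl(x)$ for the algebraic closure of the differential field generated by $x$ over $\bar K$. We write $\dim(x/y)$ for the transcendence degree of $\acl(x,y)$ over $\acl(y)$, and $\dim x$ for that of $\acl(x)$ over $\bar K$. \emph{Independent} refers to algebraic independence of these fields.

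Order the neighbours $b_1,\dots,b_6$ of each vertex $a$, and apply the above to the map $a\mapsto(p(a),p(b_1),\dots,p(b_6))$. Almost every $a$ receives a generic point $(u,v_1,\dots,v_6)$. These seven points are distinct. Put
\[x_i=u-v_i,\qquad\lambda_i=|x_i|^2\in\C\setminus\{0\},\qquad r(a)=\dim u,\qquad c(ab_i)=\dim u-\dim(u/v_i).\]
We show below that these dimensions are finite. For almost every edge, $c$ is the same when computed from either end, and is at most the value of $r$ at either end. Injectivity of $p$ gives $r\geq1$. When $a$ is fixed we write $r$ and $c_i$.

We replace $v_1,\dots,v_6$ by conjugates over $\acl(u)$ that are independent over $\acl(u)$. This leaves $r$ and the $c_i$ unchanged, and keeps the points distinct. If $v_i$ is not algebraic over $u$, we may add further independent conjugates, called \emph{copies} of $v_i$, and treat them as extra neighbours.

\begin{lemma}\label{lem:pair}
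If the dimensions are finite and $i\neq j$, then $c_i+c_j\geq r-2$. In the case of equality, $v_i$ and $v_j$ are independent, $\lambda_i$ and $\lambda_j$ are algebraically independent over $\acl(v_i,v_j)$, and $x_i$ is not parallel to $x_j$.
\end{lemma}

\begin{proof}
The point $u$ lies on two distinct circles, so is algebraic over $v_i,v_j,\lambda_i,\lambda_j$. Hence
\[r+(\dim v_i-c_i)+(\dim v_j-c_j)=\dim(u,v_i,v_j)\leq\dim v_i+\dim v_j+2,\]
and equality forces both independence statements. If $x_i$ and $x_j$ are parallel, then $u$ is already algebraic over $v_i,v_j,\lambda_i$.
\end{proof}

We call a pair of edges at $a$ \emph{tight} if equality holds.

\begin{theorem}\label{thm:dim}
The function $r$ is finite almost everywhere and integrable. For every measurable $Y\subseteq V$,
\begin{equation}\label{eq:dim}
\int_Y\Bigl(\sum_{b\in N(a)\cap Y}c(ab)-2r(a)\Bigr)\,d\mu(a)\leq0.
\end{equation}
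\end{theorem}

\begin{proof}
Define $r_m$ and $c_m$ like $r$ and $c$, but using only the fields generated by derivatives of order at most $m$. We first prove \eqref{eq:dim} for these bounded functions. By approximation we may assume $Y$ is a finite disjoint union of homogeneous sets.

Let $W$ be one of them, with $d=r_m>0$. Choose $d$ algebraically independent elements among the derivatives of order at most $m$ of the coordinates of $u$. They define a map $W\to K^d$ under which every non-zero polynomial vanishes only on a null set. Fix an integer $\ell$. The polynomial partitioning of Guth and Katz \cite{GK} gives $d\ell$ non-zero polynomials, with degrees summing to $O(2^\ell)$, such that each strict sign pattern is taken by a proportion at most $2^{-d\ell}$ of $W$. This statement is first order for finite sets, so it holds over $F$ and transfers to $K$.

Label each vertex of $Y$ by its piece and its sign pattern, and give all other vertices one further label. Measuring entropy in bits, this labelling $f$ has
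\[H(f(a))=\ell\int_Yr_m\,d\mu+O(1),\]
where the implied constants do not depend on $\ell$.

Divide the oriented edges $ab_i$ into finitely many classes, according to $i$ and the pieces containing the two ends. In a class with both ends in $Y$, the derivatives of $(p(a),p(b_i))$ lie almost everywhere on one variety, of dimension $D=r_m(a)+r_m(b_i)-c_m(ab_i)$. Removing the zero set of a polynomial of degree $N$ from the real points of a $D$-dimensional variety of bounded complexity leaves $O(N^D)$ components \cite[Theorem A.2]{ST}. The resulting bound on strict sign patterns also transfers to $K$. So the class uses $O(2^{\ell D})$ pairs of labels outside a null set. Classes with an end outside $Y$ are bounded by the number of labels at the other end. Altogether,
\[H(f(a),f(b))\leq\ell\int_Y\Bigl(2r_m(a)-\frac16\sum_{b\in N(a)\cap Y}c_m(ab)\Bigr)\,d\mu+O(1).\]
Applying \ref{P1} and letting $\ell\to\infty$ gives \eqref{eq:dim} for $r_m$ and $c_m$.

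As $m\to\infty$, the ratios $r_m/m$ and $c_m/m$ tend to the quantities $\hat r$ and $\hat c$ defined using differential transcendence degree \cite{Kolchin}. Constants have differential transcendence degree zero, so the proof of Lemma \ref{lem:pair} gives $\hat c_i+\hat c_j\geq\hat r$. Hence $\sum_i\hat c_i\geq3\hat r$. Taking $Y=V$ and using bounded convergence yields $\hat r=0$ almost everywhere. That is, $r$ is finite.

Let $X_M=\{r\geq M\}$. By Lemma \ref{lem:pair}, almost every vertex of $X_{2M+2}$ has at least five neighbours in $X_M$. For large $M$, applying \ref{P2} to both sets gives $(5-1.1)\mu(X_{2M+2})\leq1.1\mu(X_M)$. The ratio $1.1/3.9$ is less than $\frac13$, so $r$ is integrable. Dominated convergence now gives \eqref{eq:dim}.
\end{proof}

\section{The local structure of a motion}\label{sec:local}

Call a body \emph{large} if it has positive measure, and a cross \emph{large} if both axes do. A vertex is \emph{ordinary} if it lies in no large body or cross. We ignore null sets throughout this section.

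\begin{lemma}\label{lem:special}
\begin{enumerate}[label=(\roman*)]
\item If two sets homogeneous for $p$ have independent linked generic points, then they lie in a common large body, or on the two axes of a large cross. In particular $c\geq1$ on every edge at an ordinary vertex.
\item Distinct large bodies and crosses have finite intersection.
\item We have $r\in\{1,2\}$ on a large body and $r=1$ on a large cross. An edge $ab$ leaving such a set at $a$ has $c(ab)=r(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expression $(u-v)\cdot(u'-v')$ is bilinear in $\Gamma(u)=(1,u,u',u\cdot u')$ and $\Gamma(v)$. Independent fields are linearly disjoint over $\bar K$. So the form vanishes on the product of the smallest subspaces defined over $\bar K$ containing $\Gamma(u)$ and $\Gamma(v)$. These subspaces contain the vectors $\Gamma(p(a))$ for almost all vertices $a$ of the respective sets. After deleting null sets, Lemma \ref{lem:dixon} applies.

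(ii) For two bodies use Lemma \ref{lem:closure}. A cross has no three mutually linked vertices, so it meets a body in at most two. If two large crosses share infinitely many vertices, then Lemma \ref{lem:closure} puts first one axis of each, and then its other axis, inside the other cross.

(iii) A point of a body is algebraic over two constants, and a point of a cross over one. If $c(ab)<r(a)$ in a body, then $v$ is linked to two distinct conjugates of $u$ over $\acl(v)$. These have constant coordinates, so $v$ does too, and $b$ is in the body. In a cross, $c(ab)=0$ would contradict (i) and (ii).
\end{proof}

For an ordinary vertex $a$, put $S(a)=\sum_ic_i-2r$. Let $m(a)$ be the number of its neighbours that lie in a large body and have $r=2$. The edges to these neighbours have $c=2$. The \emph{angular velocity} of an edge with vector $x$ is the $\omega$ defined by $x'=\omega x^\perp$. We deduce the theorem from the following result.

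\begin{lemma}\label{lem:local}
Let $a$ be ordinary.
\begin{enumerate}[label=(\roman*)]
\item If $r=2c_i+2$, then $v_i$ is algebraic over $u$. If $r=4$, then at most four of the $c_i$ equal $1$.
\item We have $S\geq\min(m,2)$. If $m\geq3$ then $r\leq5$.
\item If $a$ and its neighbours have $r=3$, and every $c_i=1$, then the six edges at $a$ have the same angular velocity.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that there is no large body or cross. Then $S\geq0$ everywhere, and \eqref{eq:dim} with $Y=V$ forces $S=0$. By Lemma \ref{lem:pair} and $c_i\geq1$, each vertex has one of three forms: $r=3$ and all $c_i=1$; $r=4$ and at least four $c_i=1$; or $r=6$ and all $c_i=2$. In the last two cases some edge has $r=2c_i+2$ and $\dim v_i\geq3>c_i$, contrary to Lemma \ref{lem:local}(i).

So Lemma \ref{lem:local}(iii) applies everywhere. Consider the subgraph induced by the vertices whose six edges have equal angular velocity. Any two vertices in one of its components are linked, so every component has measure zero. We can therefore colour the components with two colours, each of measure $\frac12$. Almost all edges are then monochromatic, which contradicts \ref{P1}.

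Now suppose there is a large body or cross. For a vertex of such a set, $j$ counts its neighbours outside that set. Let $X$ be the set of ordinary vertices with $m\geq5$. Define $\kappa=0$ on vertices of large bodies with $j=0$. Define $\kappa=\frac34$ on $X$ and on the remaining vertices of large bodies with $r=2$. Put $\kappa=1$ elsewhere. Adding $\frac34$ of \eqref{eq:dim} for $\{\kappa>0\}$ to $\frac14$ of \eqref{eq:dim} for $\{\kappa=1\}$ gives
\[\int_VU\,d\mu\leq0,\qquad U(a)=\sum_{b\in N(a)}\min(\kappa(a),\kappa(b))\,c(ab)-2\kappa(a)r(a).\]

A vertex $a\in X$ has at most one neighbour $b$ with $\kappa(b)=1$. If it has one, transfer $c(ab)/4$ from $U(a)$ to $U(b)$. This preserves the integral. After the transfers we have the following bounds.
\begin{itemize}
\item If $a\in X$, then $r\leq5$. So $S(a)$ is at least the value of $c$ on its sixth edge, and $U(a)\geq\frac34S-\frac14S\geq0$.
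\item If $a$ is ordinary with $m\leq4$, then $U(a)=S-m/2\geq0$.
\item If $a$ is not ordinary and $\kappa(a)=1$, then $r=1$. Its $j$ outgoing edges have $c=1$, so by Lemma \ref{lem:special}(iii) each ends in $X$ or at a vertex with $\kappa=1$. Hence $U(a)\geq j-2$.
\item If $a$ is in a large body and $\kappa(a)=\frac34$, then $U(a)\geq\frac32(j-2)$. If $\kappa(a)=0$, then $U(a)=0$.
\end{itemize}
Thus $U\geq\psi(j)$ on large bodies and $U\geq j-2$ on large crosses. No body is all of $V$, since $p$ is a motion. By Lemma \ref{lem:closure}, properties \ref{P3} and \ref{P4} apply, and the integral of $U$ over each large body or cross is positive. Hence $\int_VU\,d\mu>0$, a contradiction.
\end{proof}

We now work towards Lemma \ref{lem:local}. Below, $E$ denotes a field $\acl(y)$ for a finite tuple $y$, and $E\C$ is its compositum with $\C$. The first lemma says that a zero which moves with a parameter cannot have a square root in $E\C$.

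\begin{lemma}\label{lem:square}
\begin{enumerate}[label=(\roman*)]
\item If $D\in E$ is non-constant, and $\gamma_1\neq\gamma_2$ are constants not both in $E$, then $(D-\gamma_1)(D-\gamma_2)$ is not a square in $E\C$.
\item Let $A,B$ be non-proportional linear forms over $E$, and let $s$ be a point of projective space with constant coordinates that is generic over $E$. If $A(s)B(s)$ is a square in $E\C$, then $A$ and $B$ are multiples of forms with constant coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $E$ and $\C$ are linearly disjoint over the algebraically closed field $C_0=E\cap\C$. Let $z$ be a transcendence basis of $\C$ over $C_0$. Let $f\in E[z]$ have degree one and not be a multiple of a polynomial over $C_0$. Then $f$ divides no non-zero element of $C_0[z]$, so the $f$-adic valuation is trivial on $C_0(z)$. Since $\C/C_0(z)$ is separable algebraic, the valuation extends to $E\C$ without ramification, and is trivial on $\C$.

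For (i), assume $\gamma_1\notin E$, include it in $z$, and take $f=D-\gamma_1$. The other factor is a unit. For (ii), scale $s$ so that its coordinates are part of $z$. If $A$, say, is not a multiple of a constant form, take $f=A(s)$. In each case the product has valuation one.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $a$ be ordinary.
\begin{enumerate}[label=(\roman*)]
\item If edges $i,j$ are tight and $v_i,v_j$ are linked, then $c_i=c_j=1$. Among three pairwise tight edges, some two have ends that are not linked.
\item If edges $i,j$ are tight and $v_i,v_j$ are not linked, then no third edge at $a$ ends in a large body.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points $v_i,v_j$ are independent, so Lemma \ref{lem:special}(i) applies. If they were in a body then $u$ would be too. So they have dimension one and lie on perpendicular lines defined over $K$. A point not in $\bar K^2$ lies on at most one such line, and three lines cannot be pairwise perpendicular.

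(ii) Let the tight edges be $1,2$, and suppose $v_3$ lies in a large body. Put $E=\acl(v_1,v_2)$, $d=v_2-v_1$, $D=|d|^2$ and $\alpha=\lambda_1-\lambda_2$. Then $D$ is non-constant and $\alpha\notin E$. Solving for $u$ gives
\[u=v_1+\frac{D+\alpha}{2D}\,d+\zeta d^\perp,\qquad-4D^2\zeta^2=\bigl(D-(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2\bigr)\bigl(D-(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2\bigr).\]
By Lemma \ref{lem:square}(i), $\zeta\notin E\C$. But $v_3$ has constant coordinates in a frame over $K$, so $v_3=v_1+\theta d+\phi d^\perp$ with $\theta,\phi\in E\C$. The equation $|u-v_3|^2=\lambda_3$ is linear in $\zeta$, with coefficient $-2D\phi$. Hence $\phi=0$, and the equation becomes
\[D\theta^2-(D+\alpha)\theta+\beta=0,\qquad\beta=\lambda_1-\lambda_3.\]

Its discriminant $(D+\alpha)^2-4\beta D$ is a square in $E\C$. It factors as $(D-\gamma_1)(D-\gamma_2)$ with constants satisfying $\gamma_1\gamma_2=\alpha^2\notin E$. So $\gamma_1=\gamma_2$, which means $\beta\in\{0,\alpha\}$. As $\theta\neq0,1$, we obtain $v_3=v_l+\alpha d/D$ for some $l\in\{1,2\}$.

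Differentiate this in the coordinates of the body. Since $v_3$ is constant there and $\alpha\notin E$, the vector $d/D$ has constant coordinates. Its squared length $1/D$ is then constant, a contradiction.
\end{proof}

The remaining arguments use Kolchin's differential tangent space. For a tuple $y$, let $T(u/y)\subseteq\Omega^2$ be the set of values $\partial u$, where $\partial\colon\acl(u,y)\to\Omega$ is a derivation that vanishes on $\acl(y)$ and commutes with $'$. The derivations vanishing on $\acl(y)$ form an $\Omega$-space of dimension $\dim(u/y)$. Commuting with $'$ is a first-order linear differential system on this space. As $\Omega$ is differentially closed, $T(u/y)$ is a $\C$-space of dimension $\dim(u/y)$.

Write $T$ for this space when $y$ is empty; it has dimension $r$ and contains every $T(u/y)$. If $\delta=\partial u\in T(u/v_i)$, then $x_i\cdot\delta=\partial\lambda_i/2$ is constant. Putting $T_i=\{\delta\in T:x_i\cdot\delta=0\}$, we conclude that
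\begin{equation}\label{eq:tangent}
\dim T_i\geq r-c_i-1,\qquad\text{and if equality holds then }1\in x_i\cdot T.
\end{equation}
Also $T_i\cap T_j=0$ whenever $x_i$ and $x_j$ are not parallel.

\begin{proof}[Proof of Lemma \ref{lem:local}(i)]
Let $r=2c+2$. Suppose $v_1,v_2,\dots$ are either four copies of a non-algebraic neighbour with this value of $c$, or five neighbours with $c=1$. They are pairwise tight, so the $x_i$ are pairwise non-parallel. By \eqref{eq:tangent}, each $T_i$ has dimension exactly $c+1$, $T=T_1\oplus T_2$, and $1\in x_i\cdot T$.

Write $T_i=\G_ix_i^\perp$ for a $\C$-subspace $\G_i\subset\Omega$. For $i\geq3$ write $x_i=p_ix_1+q_ix_2$. Decomposing $T_i$ in $T_1\oplus T_2$ gives $p_i\G_i=\G_1$ and $q_i\G_i=\G_2$. Put $h=q_3/p_3$. Multiplication by $q_i/(p_ih)$ preserves the finite-dimensional space $\G_1$, so it has an eigenvector, and this ratio is constant. Thus, for every $i\geq1$,
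\[x_i=p_i(s_ix_1+t_ihx_2),\qquad x_i\cdot T=p_i\G,\qquad\text{where }\G=h\,(x_2\cdot x_1^\perp)\,\G_1.\]
Here $p_1=1$, $p_2=1/h$, and the $(s_i:t_i)$ are distinct constant points. In particular $1/p_i\in\G$. So the non-degenerate quadratic form $Q(s,t)=|sx_1+thx_2|^2$ has the property that $Q(s_i,t_i)=\lambda_i/p_i^2$ is the square of an element of $\G$.

We claim that $Q$ is a multiple of a form with constant coefficients. In the case of copies, let $E$ contain $u,v_1,v_2,v_3$ and the coordinates of a basis of $T$, and choose $v_4$ independent of $E$ over $\acl(u)$. The point $(s_4:t_4)$ is not defined over $E$. Otherwise the direction of $x_4$ would be algebraic over $u$, and all the copies would be parallel. Since $\G\subset E\C$, Lemma \ref{lem:square}(ii) applied to the two linear factors of $Q$ proves the claim.

In the case of five neighbours, $\G$ has a basis $g,g\nu$ with $\nu$ non-constant. A binary quadratic form is determined by three values, so $Q=g^2(Q_2\nu^2+2Q_1\nu+Q_0)$ for constant quadratic forms $Q_l$. The quartic $Q_1^2-Q_0Q_2$ vanishes at five points, hence identically. So either the $Q_l$ are proportional or $Q$ is the square of a linear form. Non-degeneracy excludes the latter, and the claim follows.

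As $Q(1,0)=\lambda_1$ is a non-zero constant, $Q$ itself has constant coefficients. Then all the $p_i$ are constant, and so are all the products $x_i\cdot x_j$. Thus $v_1,v_2,v_3$ are pairwise linked, contradicting Lemma \ref{lem:tight}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}(ii)]
If $r\leq3$, then $S\geq6+m-2r\geq m$.

If $r=4$, let $n_1$ be the number of edges with $c=1$, so that $S\geq4-n_1$. These edges are pairwise tight. We have $n_1\leq4$ by part (i), and $n_1\leq2$ when $m\geq1$ by Lemma \ref{lem:tight}.

Let $r\geq5$. Lemma \ref{lem:pair} gives $S\geq r-6$. If $r=5$, it shows that at most one $c_i$ equals $1$, so $S\geq1$. Hence $S\geq0$ in all cases. If $m\geq1$, set aside one of the $m$ edges. By Lemma \ref{lem:tight}, no two of the other five are tight, so any two of them have $c_i+c_j\geq r-1$. Therefore
\[S\geq2+\tfrac52(r-1)-2r=\tfrac12(r-1)\geq2.\]
If $m\geq3$, two of those five edges have $c=2$, and so $r\leq5$.
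\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}(iii)]
Fix an edge, with end $v$, vector $x$ and squared length $\lambda$. Let $\vartheta$ be the direction of $x$, a point of the projective line. Then $\dim(v/u)=2$, and $v$ is algebraic over $u,\vartheta,\lambda$. So $\dim(\vartheta/u)\geq1$, and the vectors $x_1=x,x_2,\dots$ of the copies are pairwise non-parallel. The spaces $T_i$ have equal dimension, since the copies are conjugate, and they meet trivially in the three-dimensional space $T$. By \eqref{eq:tangent} they are lines, and each $x_i\cdot T$ is two-dimensional and contains $1$.

We first show that $\dim(\vartheta/u)=1$. Let $E$ contain $u$ and the coordinates of a basis $\delta_1,\delta_2,\delta_3$ of $T$. After conjugating, we may assume $v$ is independent of $E$ over $\acl(u)$. Let $\delta=\sum_ls_l\delta_l=gx^\perp$ span $T_1$, and choose $\delta^*\in T$ with $x\cdot\delta^*=1$. Then $g=\delta\cdot(\delta^*)^\perp\in E\C$, so $|\delta|^2=\lambda g^2$ is a square in $E\C$.

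Now $|\delta|^2=A(s)B(s)$, where $A(s)=\delta\cdot(1,i)$ and $B(s)=\delta\cdot(1,-i)$. These forms are not proportional, because $T$ contains non-parallel vectors. The direction $\vartheta$ is determined by $A(s)/B(s)$. If $\dim(\vartheta/u)=2$, then $s$ is generic over $E$. By Lemma \ref{lem:square}(ii), $A(s)/B(s)$ is an element of $E$ times a constant. It therefore has dimension at most one over $E$, a contradiction.

The same argument at the other end gives $\dim(\vartheta/v)=1$, so $\dim(u/v,\vartheta)=1$. A non-zero element of $T(u/v,\vartheta)$ is parallel to $x$ and has constant product with $x$. Hence $x\in T$, and likewise every $x_i\in T$.

Suppose $x_1\cdot x_2$ is not constant. By symmetry, neither are $x_1\cdot x_3$ and $x_2\cdot x_3$. Each $x_i\cdot T$ is two-dimensional and contains $1$, so all three products are non-constant affine functions of $x_1\cdot x_2$ over $\C$. The Gram determinant of $x_1,x_2,x_3$ is then a polynomial of degree exactly three in $x_1\cdot x_2$, with constant coefficients. But it vanishes, since the vectors lie in a plane. This is a contradiction.

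So $x_1\cdot x_2$ is constant, and $x_1,x_2$ have the same angular velocity $\omega$. Being shared by independent copies, $\omega$ lies in $\acl(u)$, and was not affected by passing to conjugates. The vectors $x_1,x_2$ span a plane in $T$ on which $\delta'=\omega\delta^\perp$. Each of the six edges gives such a plane. Any two planes in $T$ share a non-zero vector, so the six angular velocities agree.
\end{proof}

\section{Concluding remarks}

The most immediate problem is to decide whether $\Greg(n,4)$ and $\Greg(n,5)$ are movable. Theorem \ref{thm:dim} has an analogue in these degrees, but two other steps fail already for $k=5$. Lemma \ref{lem:pair} allows several further patterns with $S<0$. Also, the first moment no longer excludes sets as in \ref{P3} with at most two outgoing edges per vertex. A solution would have to use the way in which several large bodies can move relative to each other.

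Secondly, one can ask about higher dimensions, for realisations in general position. The partitioning argument of Section \ref{sec:dim} makes no use of the plane. What is needed is a replacement for the local analysis of Section \ref{sec:local}, and it would be interesting to know whether the least degree forcing rigidity in $\R^d$ is $(2+o(1))d$.

\begin{thebibliography}{99}
\bibitem{BS} \'A. Backhausz and B. Szegedy. On large girth regular graphs and random processes on trees. arXiv:1406.4420.
\bibitem{CHHN} K. Clinch, J. Haslegrave, T. Huynh and A. Nixon. Sharp thresholds for NAC-colourings and stable cuts in random graphs. arXiv preprint, 2025.
\bibitem{Dixon} A. C. Dixon. On certain deformable frameworks. \emph{Messenger Math.} 29:1--21, 1899.
\bibitem{GLS1} G. Grasegger, J. Legersk\'y and J. Schicho. Graphs with flexible labelings. \emph{Discrete Comput. Geom.} 62:461--480, 2019.
\bibitem{GLS2} G. Grasegger, J. Legersk\'y and J. Schicho. Graphs with flexible labelings allowing injective realizations. \emph{Discrete Math.} 343:111713, 2020.
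\bibitem{GK} L. Guth and N. H. Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.} 181:155--190, 2015.
\bibitem{HW} D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2:127--151, 1987.
\bibitem{JSS} B. Jackson, B. Servatius and H. Servatius. The 2-dimensional rigidity of certain families of graphs. \emph{J. Graph Theory} 54:154--166, 2007.
\bibitem{Keisler} H. J. Keisler. Measures and forking. \emph{Ann. Pure Appl. Logic} 34:119--169, 1987.
\bibitem{Kolchin} E. R. Kolchin. \emph{Differential Algebra and Algebraic Groups}. Academic Press, 1973.
\bibitem{KO} M. D. Kovalev and S. Yu. Orevkov. Complete bipartite graphs flexible in the plane. arXiv:2212.11231.
\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli. Rigidity of expanders and pseudorandom graphs. arXiv:2608.21058.
\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled and O. E. Raz. Sharp threshold for rigidity of random graphs. \emph{Bull. Lond. Math. Soc.} 55:490--501, 2023.
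\bibitem{MT} H. Maehara and N. Tokushige. When does a planar bipartite framework admit a continuous deformation? \emph{Theoret. Comput. Sci.} 263:345--354, 2001.
\bibitem{MNPS} R. Montgomery, R. Nenadov, J. Portier and T. Szab\'o. Global rigidity of random graphs in $\R$. arXiv:2401.10803.
\bibitem{Peled} Y. Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.
\bibitem{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14:717--735, 2001.
\bibitem{ST} J. Solymosi and T. Tao. An incidence theorem in higher dimensions. \emph{Discrete Comput. Geom.} 48:255--280, 2012.
\bibitem{Wormald} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.
\end{thebibliography}
\end{document}
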